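\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator*{\esssup}{ess.\!sup}
\DeclareMathOperator*{\essinf}{ess.\!inf}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Fully-dynamic risk measures without time-consistency: representation by BSVIEs and approximation by BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Brownian setting, backward stochastic Volterra integral equations (BSVIEs) are known to generate {\it fully-dynamic risk measures}. We prove a converse that assumes no form of time-consistency. Every fully-dynamic convex risk measure that is regular in its two time parameters is generated by a single BSVIE, whose driver is convex and has a Lipschitz coefficient with a singularity $k(s-t)$ on the diagonal. A kernel $k$ serves this purpose if and only if it is not square integrable. The representation is exact on all bounded continuous positions, and on all bounded positions once an independent Brownian motion is added. H-longevity and the restriction property are characterized by the driver. We also show that each of these risk measures is a limit of strongly time-consistent ones, generated by Lipschitz backward stochastic differential equations (BSDEs). Both results apply to Expected Shortfall.
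\end{abstract}

\section{Introduction}

Capital requirements are computed at many dates and for many horizons, and the rule in use often changes with both. A {\it fully-dynamic risk measure} $(\rho_{tu})_{0\le t\le u\le T}$, in the sense of Bion-Nadal and Di Nunno~\cite{BNDN}, keeps track of the evaluation time $t$ and of the horizon $u$. Di Nunno and Rosazza Gianin~\cite{DR} used this framework to identify {\it horizon risk}. They generated such risk measures from BSDEs, from BSVIEs, and from families of these, and they read time-consistency and {\it h-longevity} off the drivers. Here we address the converse question: which fully-dynamic risk measures come from a backward equation?

The converse results that we know of assume {\it strong time-consistency}, that is
\begin{equation}\label{tc}
\rho_{st}(-\rho_{tu}(X))=\rho_{su}(X),\qquad s\le t\le u .
\end{equation}
Coquet, Hu, M\'emin and Peng~\cite{CHMP} obtain a BSDE from~\eqref{tc} and a domination condition, and Delbaen, Peng and Rosazza Gianin~\cite{DPR} represent the penalty in the convex case. See also~\cite{FLRZ,HMPY,RG,Zheng}. Most risk measures used in practice violate~\eqref{tc}. Indeed, law invariance together with~\eqref{tc} essentially leaves only the entropic family, see~\cite{KS,BDMS}. Ferrari et al.~\cite{FLRZ} show that Expected Shortfall is not induced by a BSDE and that its only normalized, cash-additive, time-consistent majorant is the worst-case risk measure. Some time-inconsistent classes have a dynamic description with an additional state variable, see~\cite{BT,PP}. BSVIEs were proposed for time-inconsistent risk evaluation by Yong~\cite{Y07}, but to our knowledge it was not known how large a class they generate.

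Our main result (Theorem~\ref{main}) is that they generate {\it every} regular fully-dynamic risk measure. Regularity essentially means continuity in $(t,u)$. We construct one convex driver $g$ such that $\rho_{tu}(X)=Y_t$, where
\begin{equation}\label{introbsvie}
Y_t=-X+\int_t^u g(t,s,Z(t,s))\,ds-\int_t^u Z(t,s)\,dB_s
\end{equation}
and
$$
|g(t,s,z)-g(t,s,z')|\le \big(k(s-t)+\Lambda_t\big)|z-z'| .
$$
Here $\Lambda_t$ is a finite random variable, which is a constant under the domination condition of~\cite{CHMP}. The kernel $k$ can be any nonincreasing function with $\int_0^Tk^2=\infty$, for instance $k(r)=r^{-1/2}$. For $X$ bounded and Lipschitz in the path, the solution of~\eqref{introbsvie} is a classical, square integrable one. For $X$ bounded and almost surely continuous, the integrals are improper at $s=t$. If $B$ has one coordinate on which the positions do not depend, all bounded measurable positions are covered in the latter sense.

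The result is sharp in two respects. It fails for every square integrable kernel, which is the regime of the usual well-posedness theory~\cite{WZ,Y08}. Without the additional coordinate, it also cannot be extended to all measurable positions.

Our second result (Theorem~\ref{dense}) concerns ordinary BSDEs. On the same positions, every regular fully-dynamic risk measure is a limit of risk measures generated by single Lipschitz BSDEs. Thus no form of time-consistency survives passage to the limit in general. If the drivers have a common quadratic bound, then~\eqref{tc} does survive.

Both results rest on one construction. Property~\eqref{tc} allows the scenarios of a risk measure to be pasted, and pasting normally enlarges the set of scenarios. We make it harmless by letting each scenario write its own label in the Brownian path during a very short time. The driver reads the label and follows that scenario from then on. Writing a legible label takes a drift of large $L^2$ norm, while leaving the position unaffected takes a small $L^1$ norm. A kernel that is not square integrable provides both. Related ideas are the randomization of controls~\cite{KP}, the use of small perturbations of a process as a source of randomness~\cite{BL}, and the accumulation of infinitely many corrections at one instant in Dudley's theorem~\cite{Dudley}.

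Summarizing, Section~\ref{s2} reduces a fully-dynamic risk measure to finitely many scenarios, Section~\ref{s3} lets a BSDE choose among them, and Section~\ref{s4} turns the resulting approximations into an exact BSVIE.

\section{Fully-dynamic risk measures, regularity, and scenarios}\label{s2}

Let $B=(B^1,\dots,B^d)$ be the canonical Brownian motion on the Wiener space $(\Omega,\F,P)$ over $[0,T]$, with augmented filtration $(\F_t)_t$. Positions are measurable for the augmented filtration $(\HH_t)_t$ of a Brownian motion $W$. We treat two settings together:
\begin{itemize}
\item[-] the {\it basic setting}, where $W=B$;
\item[-] the {\it setting with auxiliary noise}, where $d\ge2$ and $W=(B^2,\dots,B^d)$.
\end{itemize}
For a bounded progressive $\R^d$-valued process $q$, let $Q^q$ be the Girsanov measure under which $B-\int_0^\cdot q_s\,ds$ is a Brownian motion. A scalar process $\lambda$ is identified with $q=(\lambda,0,\dots,0)$. We write $\|\cdot\|$ for the norm of $L^\infty$.

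\begin{definition}
A \emph{fully-dynamic risk measure} is a family of maps $\rho_{tu}:L^\infty(\HH_u)\to L^\infty(\HH_t)$, $0\le t\le u\le T$, each of which is
\begin{itemize}
\item[-] nonincreasing and convex,
\item[-] translation invariant: $\rho_{tu}(X+m)=\rho_{tu}(X)-m$ for $m\in L^\infty(\HH_t)$,
\item[-] continuous from below: $X_n\uparrow X$ implies $\rho_{tu}(X_n)\to\rho_{tu}(X)$ a.s.
\end{itemize}
It is \emph{regular} if $\rho_{tt}(0)=0$ for all $t$, if $C_0\triangleq\sup_{t,u}\|\rho_{tu}(0)\|<\infty$, and if $(t,u)\mapsto\rho_{tu}(E[X|\HH_u])$ is continuous in probability for every $X\in L^\infty(\HH_T)$.
\end{definition}

The three axioms are those of~\cite{BNDN,DR} for bounded positions. Following~\cite{DR}, we say that {\it h-longevity} holds if
$$
\rho_{tu}(X)\le\rho_{tv}(X),\qquad t\le u\le v,\quad X\in L^\infty(\HH_u),
$$
and that the {\it restriction property} holds if this is always an equality. Following~\cite{CHMP}, we call $\rho$ {\it $\mu$-dominated} if $\rho_{tu}(X)-\rho_{tu}(X')\le\EE^\mu_t(X'-X)$. Here $\EE^\mu_t(\xi)\triangleq\esssup_{|q|\le\mu}E_{Q^q}[\xi|\F_t]$ is the conditional $g$-expectation with driver $\mu|z|$. None of these three properties is assumed unless stated.

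It is convenient to work with losses $\xi=-X$ and with the increasing maps
$$
\phi_{tu}(\xi)\triangleq\rho_{tu}(-E[\xi|\HH_u]),\qquad \xi\in L^\infty(\HH_T).
$$
Monotonicity and translation invariance imply that $\phi_{tu}$ is $1$-Lipschitz for $\|\cdot\|$ and {\it local}, i.e. $1_A\phi_{tu}(\xi)=1_A\phi_{tu}(1_A\xi)$ for $A\in\HH_t$. Unless stated otherwise, $\rho$ is regular and $C$ denotes constants depending only on $T$, $d$ and $C_0$.

\subsection{Equicontinuity}

The first lemma is a conditional and uniform form of the link between continuity from below and uniform integrability, see~\cite{JST}.

\begin{lemma}\label{equi}
For all $R,\epsilon>0$ there is a constant $\Gamma(R,\epsilon)$ with the following property. For any $t\le u$ there is an $\HH_t$-measurable $M\ge0$ with $E[M]\le\epsilon$ such that
$$
|\phi_{tu}(\xi)-\phi_{tu}(\xi')|\le M+\Gamma(R,\epsilon)\,E\big[|\xi-\xi'|\,\big|\,\HH_t\big]\quad\mbox{ whenever }\|\xi\|,\|\xi'\|\le R .
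$$
\end{lemma}

\begin{proof}
Choose $\alpha\in(0,1]$ with $2R\alpha\le\epsilon/2$ and set $K\triangleq2R/\alpha$. We claim that there is $\delta>0$ such that
\begin{equation}\label{dini}
E[\phi_{tu}(\zeta)-\phi_{tu}(0)]\le\epsilon/2\quad\mbox{ for all }t\le u\mbox{ and }0\le\zeta\le K\mbox{ with }E[\zeta]\le\delta .
\end{equation}
Otherwise, take counterexamples $\zeta_n$ for $\delta=2^{-n}$. Then $\zeta_n^*\triangleq\sup_{j\ge n}\zeta_j\downarrow0$ a.s. The continuous functions $(t,u)\mapsto E[\phi_{tu}(\zeta^*_n)-\phi_{tu}(0)]$ decrease to $0$, hence uniformly by Dini's theorem. Since $\zeta_n\le\zeta_n^*$, this is a contradiction.

Fix $(t,u)$ and write $\phi=\phi_{tu}$. Let $\bar M$ be the essential supremum of $\phi(\zeta)-\phi(0)$ over all $0\le\zeta\le K$ with $E[\zeta|\HH_t]\le\delta$. By locality this family is directed upwards, so $E[\bar M]\le\epsilon/2$ by~\eqref{dini}. Again by locality, every $0\le\zeta\le K$ satisfies
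$$
\phi(\zeta)-\phi(0)\le\bar M+\tfrac K\delta E[\zeta|\HH_t].
$$
For $\zeta\triangleq|\xi-\xi'|/\alpha$, convexity gives
\begin{equation}\label{convtrick}
\phi(\xi)-\phi(\xi')\le\alpha\Big[\phi\Big(\xi'+\frac{\xi-\xi'}{\alpha}\Big)-\phi(\xi')\Big]\le\alpha\big[2R+\phi(\zeta)-\phi(0)\big].
\end{equation}
The statement follows with $M=2R\alpha+\alpha\bar M$ and $\Gamma=K/\delta$.
\end{proof}

We set $\varpi_R(\delta)\triangleq\inf_{\epsilon>0}\{\epsilon+\Gamma(R,\epsilon)\delta\}$, which tends to $0$ with $\delta$.

\subsection{Stable positions}

We regard random variables as Borel functions of the path. For a bounded progressive scalar $\lambda$, let $B^\lambda\triangleq B-(\int_0^\cdot\lambda_sds,0,\dots,0)$.

\begin{definition}
A random variable $\xi\in L^\infty(\HH_T)$ is \emph{stable} if
$$
o(\xi,\Delta)\triangleq\sup\Big\{E_{Q^\lambda}|\xi(B)-\xi(B^\lambda)|:\ \int_0^T|\lambda_s|\,ds\le\Delta\Big\}\longrightarrow0\quad\mbox{ as }\Delta\to0 .
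$$
It is \emph{Lipschitz} if it belongs to some $\mathcal L_n$, the set of all $f(W)$ with $f$ bounded by $n$ and $n$-Lipschitz for the supremum norm.
\end{definition}

Under $Q^\lambda$, the law of $B^\lambda$ is $P$ and the law of $B$ is equivalent to $P$. Hence the definition does not depend on the version of $\xi$.

\begin{example}\label{exstable}
a) In the setting with auxiliary noise, every $\xi\in L^\infty(\HH_T)$ is stable, with $o(\xi,\Delta)=0$.

\noindent b) In the basic setting, every bounded $\xi$ that is continuous at $P$-almost every path is stable. Indeed, $|\xi(B)-\xi(B^\lambda)|$ is at most the oscillation of $\xi$ on the open ball of radius $2\Delta$ around $B^\lambda$. On $\mathcal L_n$ we have $o(\xi,\Delta)\le n\Delta$.
\end{example}

Every element of $L^\infty(\HH_u)$ is an $L^1$-limit of uniformly bounded, $\HH_u$-measurable Lipschitz positions. By Lemma~\ref{equi}, $\rho$ is therefore determined by its values on Lipschitz positions.

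\subsection{Reduction to finitely many scenarios}

Given a mesh $\Delta$ with $T/\Delta\in\mathbb N$ and a time $t\le T-3\Delta$, we denote by $a$ the largest multiple of $\Delta$ not exceeding $t$, and we set
$$
b\triangleq a+2\Delta,\qquad c\triangleq a+3\Delta .
$$
We now replace $\phi_{tu}$ by a maximum of finitely many affine maps that leave the interval $[t,b]$ free. The error has to stay small under changes of measure on that interval, even nearly singular ones.

\begin{proposition}\label{finite}
There are decreasing meshes $\Delta_n\le2^{-n}T$, integers $m_n$, nondecreasing constants $K_n$ and, for stable $\xi$, numbers $\varepsilon_n(\xi)\ge e^{-n}$ such that $\varepsilon_n(\xi)\to0$, $\varepsilon_n\le15e^{-n}$ on $\mathcal L_n$, and
\begin{equation}\label{timemod}
E|\phi_{tu}(\xi)-\phi_{t'u'}(\xi)|\le\varepsilon_n(\xi)\quad\mbox{ if }|t-t'|,|u-u'|\le3\Delta_n .
\end{equation}
Moreover, for $\Delta=\Delta_n$ and $t\le T-3\Delta$ there are \emph{scenarios} $(\theta^i,\pi^i)$, $i=1,\dots,m_n$, which depend on $t$ only through $a$ and have the following properties.

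\noindent a) The process $\theta^i$ is progressive, vanishes before $b$, and $|\theta^i|\le K_n$. If $\rho$ is $\mu$-dominated, then $K_n=\mu$.

\noindent b) The function $\pi^i:[c,T]\to\R$ is $\HH_a$-measurable, continuous, piecewise linear on a deterministic grid, and $|\pi^i|\le2n+C_0$. It is nondecreasing under h-longevity and constant under restriction.

\noindent c) Let $u\in[c,T]$, let $\xi\in L^\infty(\HH_u)$ be stable with $3\|\xi\|\le n$, and set
$$
V^i\triangleq E_{Q^{\theta^i}}[\xi|\F_b]+\pi^i(u).
$$
There is an $\F_a$-measurable index $i^*$ such that
$$
E_Q\big(\max_iV^i-\phi_{tu}(\xi)\big)^++E_Q\big(\phi_{tu}(\xi)-V^{i^*}\big)^+\le\varepsilon_n(\xi)
$$
for all $Q=Q^\lambda$ with $\lambda$ vanishing outside $[t,b]$ and $\int|\lambda_s|ds\le\Delta$.
\end{proposition}

\begin{proof}
{\it Step 1: the mesh.} Cut $\R$ into $(-\infty,-1)$, $(1,\infty)$ and finitely many nondegenerate intervals of length at most $\Delta^2$. Let $\mathcal P=\{A_1,\dots,A_N\}$ be the partition of $\Omega$ that records, for each coordinate of $W$ and each grid interval in $[b,T]$, the piece containing the increment. It is independent of $\F_b$ and its atoms have positive probability. Set
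$$
\bar\xi\triangleq E[\xi|\HH_a\vee\sigma(\mathcal P)],\qquad \delta\triangleq o(\xi,\Delta)+\max_aE|\xi-\bar\xi| ,
$$
and let $\nu$ be the supremum of the left-hand side of~\eqref{timemod} over $|t-t'|,|u-u'|\le3\Delta$.

Let $\omega_\Delta$ be the largest oscillation of $W$ over an interval of length $2\Delta$. From $\HH_a\vee\sigma(\mathcal P)$ one can build a path that lies within $C(\omega_\Delta+\Delta)$ of $W$ on $\{\omega_\Delta\le1\}$. Hence $\max_aE|\xi-\bar\xi|\to0$ as $\Delta\to0$, uniformly on each $\mathcal L_n$, and by density for every $\xi$. Regularity gives $\nu\to0$. This too is uniform on $\mathcal L_n$, by Lemma~\ref{equi} and because $\mathcal L_n$ is totally bounded in $L^1$ (by tightness and the Arzel\`a-Ascoli theorem).

Let $R\ge1$ be the least integer with $R\ge3\|\xi\|$. Put $c_\mu\triangleq e^{\mu^2T/2}$ in the dominated case and $c_\mu\triangleq0$ otherwise, and define
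$$
\Psi(\xi,\Delta)\triangleq8\varpi_R(\delta)+4\nu+2c_\mu\sqrt{R\delta}.
$$
We choose $\Delta_n$ so small that $\Psi(\cdot,\Delta_n)\le e^{-n}$ on $\mathcal L_n$, and we set $\varepsilon_n(\xi)\triangleq14e^{-n}+\Psi(\xi,\Delta_n)$. From now on $\Delta=\Delta_n$.

\smallskip
{\it Step 2: the drifts.} For $y\in\R^N$ write $\hat y\triangleq\sum_jy_j1_{A_j}$ and $|y|_P\triangleq\sum_jP(A_j)|y_j|$. For $v\in[c,T]$ let $F_v(y)\triangleq\phi_{av}(\hat y)$, defined first for rational $y$ and then by continuity. Almost surely, $F_v$ is convex, increasing and translation invariant on $\R^N$. By locality, $F_v(y)=\phi_{av}(\hat y)$ also holds for bounded $\HH_a$-measurable $y$.

Let $\Theta$ be the set of bounded drifts that act on $W$ only, vanish before $b$, and are adapted to the increments of $W$ after $b$. In general, let $\Pi$ be the simplex of probability vectors. In the dominated case, let $\Pi$ be the closure of the set of vectors $(Q^\theta(A_j))_j$ with $\theta\in\Theta$ and $|\theta|\le\mu$. This set is convex, since the drift of a mixture is a pointwise convex combination of the drifts. In the dominated case we have
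$$
F_v(y)-F_v(0)\le\EE^\mu_a(E[\hat y|\HH_v])\le\EE^\mu_a(\EE^\mu_v(\hat y))=\EE^\mu_a(\hat y)=\max_{p\in\Pi}p\cdot y ,
$$
and the inequality between the outer terms is clear in the general case. Thus the slope of every affine minorant of $F_v$ belongs to $\Pi$.

Take $p^1,\dots,p^m\in\Pi$ that are $e^{-n}/n$-dense in $\Pi$ for the $\ell^1$ norm. In the dominated case, take them of the form $(Q^{\theta^i}(A_j))_j$ with $\theta^i\in\Theta$, $|\theta^i|\le\mu$. In general, choose $\theta^i\in\Theta$ such that $dQ^{\theta^i}/dP$ is within $e^{-n}/n$ of $\sum_jp^i_j1_{A_j}/P(A_j)$ in $L^1$. To do so, mix this density slightly with the constant $1$, write it as a stochastic exponential, truncate the drift, and use Scheff\'e's lemma. As $a$ takes finitely many values and repetitions are allowed, we can fix $m=m_n$ and $K_n$ independently of $a$. This gives a).

\smallskip
{\it Step 3: the horizon profiles.} For a grid point $v\ge c$, let $\mathbb S_v$ be the space of those $y$ for which $\hat y$ is $\HH_v$-measurable. Let $\lceil u\rceil$ be the first grid point not smaller than $u$. We construct $\pi^i$ as in b) with the following property. For each $u\in[c,T]$ there are $u^-,u^+\in[u,(u+2\Delta)\wedge T]$ and an $\HH_a$-measurable $r_1\ge0$ with $E[r_1]\le3e^{-n}$ such that
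\begin{equation}\label{sandwich}
F_{u^-}(y)-r_1\le H_u(y)\triangleq\max_i\{p^i\cdot y+\pi^i(u)\}\le F_{u^+}(y)+r_1,\qquad y\in\mathbb S_{\lceil u\rceil},\ |y|_\infty\le n .
\end{equation}

In general, set $\beta_v(p)\triangleq\max_{|y|_\infty\le n}\{p\cdot y-F_v(y)\}$. This is $n$-Lipschitz in $p$ for the $\ell^1$ norm, with values in $[-C_0,2n+C_0]$. Choosing $p^i$ close to a subgradient of $F_v$ at $y$, we get
$$
F_v(y)-2e^{-n}\le\max_i\{p^i\cdot y-\beta_v(p^i)\}\le F_v(y),\qquad |y|_\infty\le n .
$$
By regularity and a finite net in $y$, $E\sup_{|y|_\infty\le n}|F_v(y)-F_{v'}(y)|\to0$ uniformly as $|v-v'|\to0$. Let $\pi^i$ interpolate $v\mapsto-\beta_v(p^i)$ on a grid so fine that $E\max_i|\pi^i(u)+\beta_u(p^i)|\le e^{-n}$ for all $u$. Then~\eqref{sandwich} holds with $u^\pm=u$.

Under h-longevity we proceed differently. For grid points $v\ge c$, set
$$
\bar\beta_v(p)\triangleq\max\{p\cdot y-F_{v'}(y):\ v'\ge v\mbox{ a grid point},\ y\in\mathbb S_{v'},\ |y|_\infty\le n\}.
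$$
Let $\pi^i$ interpolate the values $-\bar\beta_{(v+\Delta)\wedge T}(p^i)$ at the grid points $v$. It is nondecreasing. Under restriction it is constant, because then $F_{v'}=F_T$ on $\mathbb S_{v'}$. With $u^-\triangleq\lceil u\rceil$ and $u^+\triangleq(u^-+\Delta)\wedge T$, we have
$$
-\bar\beta_{u^-}(p^i)\le\pi^i(u)\le-\bar\beta_{u^+}(p^i),
$$
which gives the upper bound in~\eqref{sandwich}. For the lower bound, take an affine minorant of $F_{u^-}$ on $\mathbb S_{u^-}$ that touches it at $y$. H-longevity gives $F_v\le F_{v+\Delta}$ on $\mathbb S_v$. By successive Hahn-Banach extensions we obtain an affine function on $\mathbb S_T=\R^N$ that lies below $F_v$ on $\mathbb S_v$ for all grid points $v\ge u^-$. Its slope $p$ belongs to $\Pi$ and satisfies $p\cdot y-\bar\beta_{u^-}(p)\ge F_{u^-}(y)$. Replacing $p$ by a close $p^i$ proves~\eqref{sandwich} with $r_1=2e^{-n}$.

\smallskip
{\it Step 4: proof of c).} Define
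$$
x_j\triangleq E[\xi1_{A_j}|\F_b]/P(A_j),\qquad \bar x_j\triangleq E[\xi1_{A_j}|\HH_a]/P(A_j).
$$
Then $\hat x=E[\xi|\F_b\vee\sigma(\mathcal P)]$ and $\sum_j\bar x_j1_{A_j}=\bar\xi$. The vectors $x$, $\bar x$ and $2\bar x-x$ belong to $\mathbb S_{\lceil u\rceil}$ and are bounded by $R\le n$. Since $\bar\xi$ does not depend on the increments in $[a,b]$, we have $\bar\xi(B)=\bar\xi(B^\lambda)$. As $dQ/dP$ is $\F_b$-measurable,
\begin{equation}\label{xbar}
E_Q|x-\bar x|_P\le E_Q|\xi-\bar\xi|\le E_Q|\xi(B)-\xi(B^\lambda)|+E_Q|\xi(B^\lambda)-\bar\xi(B^\lambda)|\le\delta .
\end{equation}
Let $r_2\triangleq\max_i|E_{Q^{\theta^i}}[\xi|\F_b]-p^i\cdot x|$. In general $r_2\le e^{-n}$ by the choice of $\theta^i$. In the dominated case $p^i\cdot x=E_{Q^{\theta^i}}[\hat x|\F_b]$, so the Cauchy-Schwarz inequality gives
$$
r_2\le c_\mu E[|\xi-\hat x|^2|\F_b]^{1/2}\le c_\mu E[|\xi-\bar\xi|^2|\F_b]^{1/2}.
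$$
In both cases $E_Q[r_2]\le e^{-n}+c_\mu\sqrt{R\delta}$.

Let $i^*$ be the first maximizer in $H_u(\bar x)$. By~\eqref{sandwich},
\begin{align*}
\max_iV^i&\le F_{u^+}(x)+r_1+r_2,\\
V^{i^*}&\ge2H_u(\bar x)-H_u(2\bar x-x)-r_2\ge2F_{u^-}(\bar x)-F_{u^+}(2\bar x-x)-3r_1-r_2 .
\end{align*}
Lemma~\ref{equi} gives $|F_v(y)-F_v(y')|\le M+\Gamma(R,\epsilon)|y-y'|_P$, almost surely for all $y,y'\in[-R,R]^N$ at once. Recall that $Q=P$ on $\F_t$ and that $F_v(\bar x)=\phi_{av}(\bar\xi)$. For $y\in\{x,\bar x,2\bar x-x\}$ and $v=u^\pm$, it follows from~\eqref{xbar} that
\begin{align*}
E_Q|F_v(y)-\phi_{tu}(\xi)|&\le E_Q|F_v(y)-F_v(\bar x)|+E|\phi_{av}(\bar\xi)-\phi_{av}(\xi)|+E|\phi_{av}(\xi)-\phi_{tu}(\xi)|\\
&\le2\varpi_R(\delta)+\nu .
\end{align*}
Adding up the errors gives the bound $14e^{-n}+\Psi(\xi,\Delta_n)$.
\end{proof}

\section{Relation with BSDEs: approximation}\label{s3}

We call a driver $g(s,z)$ {\it standard} if it is progressive for $(\F_t)_t$, convex and uniformly Lipschitz in $z\in\R^d$, and $g(\cdot,0)$ is bounded. For $\xi\in L^\infty(\F_u)$, the BSDE
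$$
Y_t=\xi+\int_t^ug(s,Z_s)\,ds-\int_t^uZ_s\,dB_s
$$
has a unique square integrable solution, and we write $\EE^g_{tu}(\xi)\triangleq Y_t$. We use the following facts from~\cite{EKPQ,RG}.
\begin{itemize}
\item The map $\EE^g_{tu}$ is increasing, convex and translation invariant, and $\EE^g_{su}=\EE^g_{st}\circ\EE^g_{tu}$. Two BSDEs whose data agree after $t$ on an event of $\F_t$ have the same solution there.
\item If $g(s,z)=\max_{q\in U_s}q\cdot z$, with $U_s$ a point or a segment, then $\EE^g_{tu}(\xi)$ is the essential supremum of $E_{Q^q}[\xi|\F_t]$ over progressive $q$ with $q_s\in U_s$, and it is attained.
\end{itemize}

\subsection{Selection of a scenario}

Let $K'_n$ be a deterministic bound for the total variation of the profiles $\pi^i$ of level $n$, and fix $w_n>0$ such that
\begin{equation}\label{wn}
m_ne^{-w_n/8}(n+K_n+K_n')^2\le e^{-n}.
\end{equation}

\begin{definition}
A \emph{unit} of level $n$ with reference time $t\le T-3\Delta_n$ consists of consecutive intervals $J_0=[\sigma,\tau],J_1,\dots,J_{m_n}$ in $[t,t+\Delta_n]$, called windows, and of a bounded deterministic function $\kappa\ge0$, vanishing outside the windows, such that
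$$
\int_{J_0}\kappa^2ds\ge8n,\qquad\int_{J_i}\kappa^2ds=w_n\quad(i\ge1),\qquad\int\kappa\,ds\le\Delta_n/2 .
$$
Its \emph{signals} are the events $S_i\triangleq\{\int_{J_i}\kappa\,dB^1>\frac12\int_{J_i}\kappa^2ds\}$. We call $S_0$ the \emph{trigger}.
\end{definition}

Let $v=\int_{J_i}\kappa^2ds$. Given the past at the start of $J_i$, the Gaussian tail bound shows that $S_i$ has probability at most $e^{-v/8}$ if $B^1$ has no drift on $J_i$. It has probability at least $1-e^{-v/8}$ if $B^1$ has drift $\kappa$ there.

\begin{lemma}\label{select}
For every unit there is a standard driver $h$ on $(\tau,T]$ with Lipschitz coefficient at most $\kappa(s)+K_n$. It satisfies $h(\cdot,0)\ge0$ under h-longevity and $h(\cdot,0)=0$ under restriction. Furthermore:

\noindent a) $E[(\int_\tau^T|h(s,0)|ds)^2|\F_\tau]\le Cn^2$. For any $u\ge\tau$ and $\xi\in L^\infty(\F_u)$, the solution satisfies
$$
|Y|\le\|\xi\|+Cn,\qquad E\Big[\int_\tau^u|Z_s|^2ds\,\Big|\,\F_\tau\Big]\le C(\|\xi\|+n)^2 .
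$$
b) If $u\ge t+3\Delta_n$ and $\xi\in L^\infty(\HH_u)$ is stable with $3\|\xi\|\le n$, then
$$
E_{Q^\lambda}|\EE^h_{\tau u}(\xi)-\phi_{tu}(\xi)|\le C\varepsilon_n(\xi)
$$
whenever $\lambda$ vanishes outside $[t,\tau]$, $\int_t^\sigma|\lambda_s|ds\le\Delta_n/2$, and $0\le\lambda\le\kappa$ on $J_0$.
\end{lemma}

\begin{proof}
To the scenarios of Proposition~\ref{finite} we add a default one, $\theta^0\triangleq0$ and $\pi^0\triangleq-(n+C_0)$. We extend every $\pi^i$ linearly to $[b,c]$ with $\pi^i(b)=0$. Let $I$ be the first $i\ge1$ for which $S_i$ occurs, and $I\triangleq0$ if there is none. Since $t+\Delta_n\le b$, we can define
$$
h^0(s,z)\triangleq\begin{cases}\kappa(s)\,(z^1)^+,&\tau<s\le b,\\ \theta^I_s\cdot z+\frac{d}{ds}\pi^I(s),&b<s\le T .\end{cases}
$$
We first prove a) and b) for $h^0$, the latter for all $u\ge c$.

a) We have $P(I\ne0|\F_\tau)\le m_ne^{-w_n/8}$, so the first bound follows from~\eqref{wn}. On $[b,u]$ the solution is
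$$
Y_s=E_{Q^{\theta^I}}[\xi|\F_s]+\pi^I(u)-\pi^I(s).
$$
It\^o's formula for the square of the first term gives
$$
E\Big[\int_b^u|Z_s|^2ds\,\Big|\,\F_b\Big]\le2\|\xi\|^2\big(1+2TK_n^21_{\{I\ne0\}}\big),
$$
and~\eqref{wn} applies again. On $[\tau,b\wedge u]$ the driver is nonnegative and vanishes at $0$. Hence $Y$ is there a $P$-supermartingale bounded by $\|\xi\|+Cn$, and It\^o's formula for $Y^2$ gives the remaining estimate.

b) We have $Y_b=V^I$, where $V^0\le\|\xi\|-n-C_0\le\phi_{tu}(\xi)$. Moreover, $Y_\tau$ is the essential maximum of $E_{Q^{\lambda'}}[V^I|\F_\tau]$ over drifts $0\le\lambda'\le\kappa$ on $(\tau,b]$. An optimal $\lambda'$ gives
$$
Y_\tau-\phi_{tu}(\xi)\le E_{Q^{\lambda'}}\Big[\big(\max_{i\ge1}V^i-\phi_{tu}(\xi)\big)^+\,\Big|\,\F_\tau\Big].
$$
Under the drift $\lambda''\triangleq\kappa1_{J_{i^*}}$, the event $\{I\ne i^*\}$ has conditional probability at most $m_ne^{-w_n/8}$. Hence
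$$
\phi_{tu}(\xi)-Y_\tau\le E_{Q^{\lambda''}}\big[(\phi_{tu}(\xi)-V^{i^*})^+\,\big|\,\F_\tau\big]+Cn\,m_ne^{-w_n/8}.
$$
Both $\lambda+\lambda'$ and $\lambda+\lambda''$ are admissible in Proposition~\ref{finite}~c). Taking expectations under $Q^\lambda$ proves b).

\smallskip
In general we take $h=h^0$. Under h-longevity, $h^0(s,0)$ can be negative only on $(b,c]$, and we remove this part. Let $(Y^0,Z^0)$ solve the BSDE with driver $h^0$ and terminal value $0$ at $c$, extended by $0$ after $c$. Set
$$
h(s,z)\triangleq h^0(s,z+Z^0_s)-h^0(s,Z^0_s)\ \mbox{ for }s\le c,\qquad h\triangleq h^0\ \mbox{ for }s>c .
$$
Then $h(\cdot,0)\ge0$, with equality under restriction. The solution for $h$ is $(Y-Y^0,Z-Z^0)$, where $(Y,Z)$ is the solution for $h^0$ with terminal value $\xi+Y^0_u$. Thus a) persists. So does b), because $Y^0_u=0$ for $u\ge c$ and
$$
E_{Q^\lambda}|Y^0_\tau|\le E_{Q^\lambda}|Y^0_\tau-\phi_{tc}(0)|+E|\phi_{tc}(0)-\phi_{tt}(0)|\le C\varepsilon_n(0)\le Ce^{-n}.
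$$
This completes the proof.
\end{proof}

\subsection{Chains of units}

A {\it chain} is a finite sequence of units whose windows follow one another without overlap. Its driver is defined as follows. As long as no trigger has occurred, it equals $\kappa(s)z^1$ on each trigger window $J_0$ and $0$ elsewhere. From the end of the first window whose trigger occurs, it equals the driver $h$ of that unit.

This is a standard driver, and it inherits from $h$ the properties at $z=0$. If all levels are at most $n$, its solutions are bounded by $\|\xi\|+Cn$. Indeed, this holds after the first trigger by Lemma~\ref{select}~a), and the driver is linear before it.

A trigger is rare under $P$, but almost certain under the drift $\kappa$ that the driver prescribes. Along a typical path, the solution therefore anticipates a selection that never takes place. The next lemma makes this precise.

\begin{lemma}\label{chain}
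Consider a chain with all levels at most $n$, $n\ge2$. Assume that its first two units have levels $n$ and $n'\in\{n-1,n\}$, trigger windows $[\sigma,\tau]$ and $[\sigma',\tau']$, and reference times $t,t'\le\sigma$. Let $u\ge(t\vee t')+3\Delta_{n'}$ and let $\xi\in L^\infty(\HH_u)$ be stable with $3\|\xi\|\le n-1$. Denote by $\eta$ the solution for the chain, and by $\eta'$ the solution for the chain without its first unit. Then
$$
E|\eta_s-\phi_{tu}(\xi)|\le d_n(\xi)\ \mbox{ for }s\in[\sigma,\tau],\qquad E|\eta'_s-\phi_{tu}(\xi)|\le d_n(\xi)\ \mbox{ for }s\in[\sigma,\sigma'],
$$
where $d_n(\xi)\triangleq C(\varepsilon_n(\xi)+\varepsilon_{n-1}(\xi)+ne^{-n})$.
\end{lemma}

\begin{proof}
Primes refer to the second unit. For $s\in[\sigma,\tau]$, let $Q_s$ have drift $\kappa$ on $[s,\tau]$, and let $Q'_s$ have in addition the drift $\kappa'$ on $[\sigma',\tau']$. We have $\eta'_{\sigma'}=E_{Q'_s}[\eta'_{\tau'}|\F_{\sigma'}]$. Moreover, $\eta'_{\tau'}=\EE^{h'}_{\tau'u}(\xi)$ on $S_0'$, and $Q'_s(S_0')\ge1-e^{-n'}$. Since $|t-t'|\le\Delta_{n'}$ and $Q_s=P$ on $\F_\sigma$, Lemma~\ref{select}~b) and~\eqref{timemod} yield
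\begin{equation}\label{second}
E_{Q_s}|\eta'_{\sigma'}-\phi_{tu}(\xi)|\le C\big(\varepsilon_{n'}(\xi)+ne^{-n}\big).
\end{equation}
As $Q_\tau=P$ and $\eta'$ is a $P$-martingale on $[\sigma,\sigma']$, the second claim follows. For the first one, we write
$$
\eta_s=E_{Q_s}\big[1_{S_0}\,\EE^h_{\tau u}(\xi)+1_{S_0^c}\,\eta'_{\sigma'}\,\big|\,\F_s\big]
$$
and use Lemma~\ref{select}~b) together with~\eqref{second}.
\end{proof}

\subsection{Limits of risk measures generated by a single BSDE}

\begin{theorem}(Approximation)\label{dense}
For every regular fully-dynamic risk measure there are standard drivers $g_n$ such that
$$
\EE^{g_n}_{tu}(-X)\longrightarrow\rho_{tu}(X)\quad\mbox{ in }L^1
$$
for all $t\le u$ and all stable $X\in L^\infty(\HH_u)$. One can take $g_n(\cdot,0)\ge0$ under h-longevity and $g_n(\cdot,0)=0$ under restriction.
\end{theorem}

\begin{proof}
Fix $n$ and set $s_j\triangleq j\Delta_n/2$. For each $j\ge0$ with $s_j+3\Delta_n\le T$, take a unit of level $n$ with reference time $s_{(j-1)^+}$ whose windows start at $s_j$. On the windows we take $\kappa$ equal to a constant $L$, and we require $\int_{J_0}\kappa^2ds=v\triangleq8n+8\ln(1+2T/\Delta_n)$. The windows of a unit have total length $(v+m_nw_n)/L^2$, and $\int\kappa\,ds=(v+m_nw_n)/L$. Both are at most $\Delta_n/2$ for $L$ large. Let $g_n$ be the driver of this chain. The probability that some trigger occurs is at most $e^{-n}$.

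The case $t=u$ is trivial. Let $t<u$ and $\xi=-X$, and let $n$ be so large that $t+4\Delta_n\le u$ and $3\|\xi\|\le n-1$. Choose $j$ with $t\in[s_j,s_{j+1})$ and apply Lemma~\ref{chain} to the chain formed by the units $j,j+1,\dots$ When no trigger occurs, $\EE^{g_n}_{tu}(\xi)$ equals $\eta_t$ if $t$ lies in the trigger window of unit $j$, and $\eta'_t$ otherwise. Using~\eqref{timemod} to replace the reference time by $t$, we obtain
$$
E|\EE^{g_n}_{tu}(\xi)-\phi_{tu}(\xi)|\le d_n(\xi)+\varepsilon_n(\xi)+Cne^{-n}\longrightarrow0 ,
$$
as claimed.
\end{proof}

\subsection{Time-consistency under a quadratic bound}

If $\rho$ is not strongly time-consistent, the approximating drivers must escape every quadratic bound.

\begin{proposition}
Let $g_n$ be standard drivers with $|g_n(s,z)|\le\gamma(1+|z|^2)$ for a common $\gamma>0$. Assume that $\EE^{g_n}_{tu}(-X)\to\rho_{tu}(X)$ in probability for all $t\le u$ and all Lipschitz $X\in L^\infty(\HH_u)$. Then $\rho$ satisfies~\eqref{tc}.
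\end{proposition}

\begin{proof}
For every bounded solution $Y$, the process $\exp(2\gamma(Y_s+\gamma s))$ is a submartingale by It\^o's formula. Also $\EE^{g_n}_{tu}(0)\ge-\gamma T$. As in~\eqref{convtrick}, for $\xi,\xi'\in L^\infty(\F_u)$ bounded by $R$ and $\alpha\in(0,1]$,
$$
|\EE^{g_n}_{tu}(\xi)-\EE^{g_n}_{tu}(\xi')|\le\alpha\Big(2R+2\gamma T+\frac1{2\gamma}\ln E\big[e^{2\gamma|\xi-\xi'|/\alpha}\,\big|\,\F_t\big]\Big).
$$
Hence the maps $\EE^{g_n}_{tu}$ are equicontinuous in probability on bounded sets. Together with Lemma~\ref{equi}, this extends the convergence to all of $L^\infty(\HH_u)$. It also allows us to pass to the limit in $\EE^{g_n}_{su}=\EE^{g_n}_{st}\circ\EE^{g_n}_{tu}$.
\end{proof}

\section{Relation with BSVIEs: representation}\label{s4}

In a BSVIE every evaluation time $t$ has its own driver. We can therefore let units of all levels accumulate at $t$, and this makes the representation exact.

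\subsection{Risk measures generated by a single BSVIE}

By a {\it kernel} we mean a nonincreasing function $k:(0,T]\to[0,\infty)$.

\begin{definition}
A \emph{$k$-driver} is a jointly measurable random function $g(t,s,z)$, $0\le t<s\le T$, progressive in $s$ and convex in $z$, such that
\begin{itemize}
\item[-] $\sup_tE\big[(\int_t^T|g(t,s,0)|\,ds)^2\big]<\infty$;
\item[-] $|g(t,s,z)-g(t,s,z')|\le(k(s-t)+\Lambda_t)|z-z'|$, where, for every $r>t$, the random variable $\Lambda_t$ is bounded by a finite $\F_r$-measurable random variable.
\end{itemize}
\end{definition}

For $\xi\in L^\infty(\F_u)$ we consider the BSVIE
\begin{equation}\label{bsvie}
Y_t=\xi+\int_t^ug(t,s,Z(t,s))\,ds-\int_t^uZ(t,s)\,dB_s ,\qquad t\le u,
\end{equation}
and, following Yong~\cite{Y08}, the BSDEs parameterized by $t$
\begin{equation}\label{param}
\eta(r;t)=\xi+\int_r^ug(t,s,Z(t,s))\,ds-\int_r^uZ(t,s)\,dB_s,\qquad r\in(t,u].
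\end{equation}
For fixed $r>t$, countably many events of $\F_r$ cover $\Omega$, on each of which the driver is uniformly Lipschitz on $[r,u]$. On these events the Lipschitz theory applies, see~\cite{BDHPS} for our integrability of $g(t,\cdot,0)$. Thus~\eqref{param} has exactly one solution with $E[\int_r^u|Z(t,s)|^2ds|\F_r]<\infty$ a.s. for all $r>t$. The comparison theorem holds, and $\xi\mapsto\eta(r;t)$ is convex, local and $\F_r$-translation invariant.

\begin{definition}
The BSVIE~\eqref{bsvie} is \emph{solvable} if $Y_t\triangleq\lim_{r\downarrow t}\eta(r;t)$ exists in probability for every $t<u$. The solution is \emph{classical} if, in addition, $\int_t^u|g(t,s,Z(t,s))|ds<\infty$ a.s. for every $t$, and $t\mapsto E\int_t^u|Z(t,s)|^2ds$ is finite and integrable on $[0,u]$.
\end{definition}

Solvability says that~\eqref{bsvie} holds when the sum of the two integrals is read as an improper integral at $s=t$. For a classical solution they are ordinary Lebesgue and It\^o integrals. Conversely, any adapted pair that satisfies~\eqref{bsvie} with this integrability yields a solution of~\eqref{param}. In both senses the solution is therefore unique.

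\begin{theorem}(Representation)\label{main}
In either setting, the following statements on a kernel $k$ are equivalent:

\noindent (a) $\int_0^Tk(r)^2dr=\infty$;

\noindent (b) for every regular fully-dynamic risk measure $\rho$ there is a $k$-driver $g$ such that, for all $u$ and all stable $X\in L^\infty(\HH_u)$, the BSVIE~\eqref{bsvie} with $\xi=-X$ is solvable and
$$
Y_t=\rho_{tu}(X)\quad\mbox{ for all }t\le u .
$$
Under (a), the driver can be chosen such that the solution is classical for every Lipschitz $X$ and such that, if $\rho$ is $\mu$-dominated, $\Lambda_t=\mu$.
\end{theorem}

We say that a driver as in (b) {\it generates} $\rho$. By Example~\ref{exstable}, (b) covers all bounded, a.s. continuous positions in the basic setting, and all bounded positions in the setting with auxiliary noise.

\medskip
\begin{proof}
The implication (b) $\Rightarrow$ (a) follows from Proposition~\ref{sharp}~a) below. Assume (a).

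{\it Step 1: the driver.} We choose intervals $J^n_0,\dots,J^n_{m_n}$ by induction on $n$. Take $r_n\in(0,\Delta_n]$, not larger than the left endpoint of $J_0^{n-1}$, with $r_n(8n+m_nw_n)\le\Delta_n^2/4$. By (a), we can find consecutive intervals in a compact subset of $(0,r_n]$ with
$$
\int_{J^n_0}k^2dr=8n,\qquad\int_{J^n_i}k^2dr=w_n\quad(i\ge1).
$$
By the Cauchy-Schwarz inequality, the integral of $k$ over their union is at most $\Delta_n/2$.

Fix $t<T$. For each $n$ with $t+3\Delta_n\le T$, the windows $t+J^n_i$ and the function $\kappa(s)=k(s-t)$ on them form a unit of level $n$ with reference time $t$. Let $[\sigma_n,\tau_n]$ be its trigger window. Then $\sigma_n\downarrow t$, so higher levels come earlier. Let $g^n$ be the driver of the chain formed by the units of level at most $n$.

Let $N_t$ be the highest level whose trigger occurs, with $N_t=0$ if there is none. The trigger of level $n$ has probability at most $e^{-n}$, so $N_t<\infty$ a.s. Also $\{N_t\le n\}\in\F_{\sigma_n}$. We define
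$$
g(t,s,z)\triangleq g^n(s,z)\quad\mbox{ on }\{N_t\le n\},\mbox{ for }s>\sigma_n ,
$$
and $g(t,\cdot,\cdot)\triangleq0$ on $\{N_t=\infty\}$. These prescriptions are consistent.

We check that $g$ is a $k$-driver. Its Lipschitz coefficient is at most $k(s-t)+K_{N_t}$, where $K_0\triangleq0$. If $\sigma_n\le r$, then $K_{N_t}$ is bounded by the $\F_r$-measurable variable $K_{N_t\vee n}$. In the dominated case it is bounded by $\mu$. By Lemma~\ref{select}~a),
$$
E\Big[\Big(\int_t^T|g(t,s,0)|\,ds\Big)^2\Big]\le C\sum_nn^2e^{-n}.
$$
Finally, $g$ is jointly measurable. Indeed, the scenarios of a given level are piecewise constant in $t$, and the integrals defining the signals are continuous in $t$ by integration by parts. Solutions of Lipschitz BSDEs with data measurable in a parameter have jointly measurable versions, by Picard iteration and~\cite{SY}. This applies to $Z^0$ in Lemma~\ref{select}, and also to $Z(t,s)$ below.

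\smallskip
{\it Step 2: the solution.} Let $t<u$ and let $\xi\in L^\infty(\HH_u)$ be stable. Denote by $(\eta^n,Z^n)$ the solution for $g^n$. On $\{N_t\le n\}$, the solution of~\eqref{param} coincides with $(\eta^n,Z^n)$ on $[\sigma_n,u]$. On $\{N_t<n\}$, it also coincides with $(\eta^{n-1},Z^{n-1})$ on $[\tau_n,u]$. For all large $n$, Lemma~\ref{chain} gives
\begin{equation}\label{close}
\sup_{r\in[\sigma_n,\tau_n]}E|\eta^n_r-\phi_{tu}(\xi)|\le d_n(\xi),\qquad\sup_{r\in[\tau_n,\sigma_{n-1}]}E|\eta^{n-1}_r-\phi_{tu}(\xi)|\le d_n(\xi).
\end{equation}
Since $d_n(\xi)\to0$ and $P(N_t\ge n)\to0$, we conclude that $\eta(r;t)\to\phi_{tu}(\xi)$ in probability as $r\downarrow t$. This proves (b).

\smallskip
{\it Step 3: Lipschitz positions.} Let $\xi$ be Lipschitz, and let $C_\xi$ denote constants that may depend on $\xi$ but not on $t$. Since $\Delta_n\le2^{-n}T$, there is $n_0\le C_\xi+\log_2\frac{T}{u-t}$ such that~\eqref{close} holds for $n>n_0$ with $d_n(\xi)\le Cne^{-n}$. By Step~2,
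\begin{align*}
E\int_t^u|Z(t,s)|^2ds\le\sum_n\Big(&E\int_{\sigma_n}^{\tau_n}|Z^n_s|^2ds+E\int_{\tau_n}^{\sigma_{n-1}}|Z^{n-1}_s|^2ds\\
&+E\Big[1_{\{N_t=n\}}\int_{\tau_n}^u|Z^n_s|^2ds\Big]\Big).
\end{align*}
Here all intervals are cut at $u$. For the lowest level present, $\sigma_{n-1}$ stands for $u$ and $g^{n-1}=0$.

The third term is at most $C_\xi n^2e^{-n}$ by Lemma~\ref{select}~a). Put $\chi_n\triangleq e^{-n}$ for $n>n_0$ and $\chi_n\triangleq1$ otherwise. The differences in~\eqref{close} are bounded by $C_\xi n$, so their second moments are at most $C_\xi n^2\chi_n$. As $\eta^{n-1}$ is a martingale on $[\tau_n,\sigma_{n-1}]$, the second term has the same bound. On $[\sigma_n,\tau_n]$ the driver is $k(s-t)z^1$. With $\bar\eta\triangleq\eta^n-\phi_{tu}(\xi)$, It\^o's formula and Young's inequality give
$$
E\int_{\sigma_n}^{\tau_n}|Z^n_s|^2ds\le2E[\bar\eta^2_{\tau_n}]+4\int_{\sigma_n}^{\tau_n}k(s-t)^2E[\bar\eta_s^2]\,ds\le C_\xi n^3\chi_n .
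$$
Hence $E\int_t^u|Z(t,s)|^2ds\le C_\xi(1+n_0)^4$, which is integrable in $t$.

It remains to integrate $|g(t,s,Z(t,s))|$ near $s=t$. Before the first trigger, the driver vanishes outside the trigger windows. On these windows,
$$
\sum_nE\int_{\sigma_n}^{\tau_n}k(s-t)|Z^n_s|\,ds\le\sum_n\big(8n\cdot C_\xi n^3\chi_n\big)^{1/2}<\infty .
$$
The solution is therefore classical.
\end{proof}

\subsubsection{H-longevity and restriction}

For Lipschitz BSVIEs, it is shown in~\cite{DR} that $g(t,s,0)\ge0$ implies h-longevity and that $g(t,s,0)=0$ implies restriction. See~\cite{DR2} for further results on BSDEs. These two conditions in fact account for all regular risk measures with the corresponding property.

\begin{corollary}
Let $k$ be a kernel with $\int_0^Tk^2dr=\infty$ and let $\rho$ be regular.

\noindent a) $\rho$ satisfies h-longevity if and only if it is generated by some $k$-driver with $g(t,s,0)\ge0$.

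\noindent b) $\rho$ has the restriction property if and only if it is generated by some $k$-driver with $g(t,s,0)=0$.
\end{corollary}

\begin{proof}
The driver constructed above inherits these properties from Lemma~\ref{select}. Conversely, let $t<u\le v$ and let $\xi\in L^\infty(\HH_u)$ be Lipschitz. If $g(t,\cdot,0)\ge0$, the solution of~\eqref{param} with horizon $v$ is at least $\xi$ at time $u$. By comparison, it dominates the solution with horizon $u$ on $(t,u]$. Hence $\phi_{tu}(\xi)\le\phi_{tv}(\xi)$, with equality if $g(t,\cdot,0)=0$. This extends to all $\xi\in L^\infty(\HH_u)$ by Lemma~\ref{equi}, and to $u=t$ by regularity.
\end{proof}

\begin{example}
Let $\alpha(t,u)\in(0,1]$ be continuous and consider the conditional Expected Shortfall
$$
\rho_{tu}(X)=\essinf_{m\in\mathbb Q}\Big\{m+\frac1{\alpha(t,u)}E\big[(-X-m)^+\,\big|\,\HH_t\big]\Big\}.
$$
The infimum can be taken over a bounded range of $m$, and the expression in braces is uniformly Lipschitz in $m$. So $\rho$ is regular, by the $L^1$-continuity of Brownian martingales. It is therefore generated by a single BSVIE with $k(r)=r^{-1/2}$, and it is a limit of risk measures generated by BSDEs. If $\alpha$ is nonincreasing in $u$, h-longevity holds and we can take $g(t,s,0)\ge0$. If $\alpha$ does not depend on $u$, we can take $g(t,s,0)=0$.
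\end{example}

\subsubsection{Sharpness}

Let $Q^+$ and $Q^-$ give the drifts $+1$ and $-1$ to $B^d$, which is a coordinate of $W$ in both settings. The risk measure
\begin{equation}\label{two}
\rho_{tu}(X)\triangleq\max\big\{E_{Q^+}[-X|\HH_t],\,E_{Q^-}[-X|\HH_t]\big\}
\end{equation}
is regular and $1$-dominated, and it has the restriction property.

\begin{proposition}\label{sharp}
Let $\rho$ be given by~\eqref{two}.

\noindent a) If $\int_0^Tk^2dr<\infty$, then in neither setting is there a $k$-driver with $Y_0=\rho_{0T}(X)$ for all Lipschitz $X$.

\noindent b) In the basic setting, whatever the kernel $k$, there is no $k$-driver with $Y_0=\rho_{0T}(X)$ for all $X\in L^\infty(\F_T)$.
\end{proposition}

\begin{proof}
Suppose that such a driver exists. Write $\phi=\phi_{0T}$ and let $(\eta^\xi,Z^\xi)$ solve~\eqref{param} with $t=0$ and $u=T$. Set $\ell(\xi)\triangleq E_{Q^+}[\xi]-E_{Q^-}[\xi]$ and $\psi_s\triangleq\tanh(B^d_s)$. Then $\phi(\xi)+\phi(-\xi)=|\ell(\xi)|$, and $\ell(\psi_s)>0$ for $s>0$.

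\smallskip\noindent
a) For Lipschitz $\xi$, let $D^\xi\triangleq\frac12(\eta^\xi+\eta^{-\xi})-\eta^0$. By convexity and comparison, $0\le D^\xi\le\|\xi\|$. By assumption, $D^\xi_r\to\frac12|\ell(\xi)|$ in probability as $r\downarrow0$.

Let $L_s$ be the Lipschitz constant of $g(0,s,\cdot)$. It is progressive and $\int_0^TL_s^2ds<\infty$ a.s. Hence
$$
\vartheta\triangleq\inf\Big\{s:\int_0^sL_r^2dr\ge1\Big\}\wedge T
$$
is a.s. positive. With $U\triangleq\frac12(Z^\xi+Z^{-\xi})-Z^0$, convexity of $g$ gives $dD^\xi_s\le L_s|U_s|ds+U_sdB_s$. Let $\widetilde Q\sim P$ have drift $-L_sU_s/|U_s|$ on $\{s\le\vartheta,\,U_s\ne0\}$ and no drift elsewhere; Novikov's condition holds. Under $\widetilde Q$, the bounded process $D^\xi$ is a supermartingale up to $\vartheta$, so
$$
E_{\widetilde Q}\big[D^\xi_s1_{\{\vartheta>s\}}\big]\le E_{\widetilde Q}\big[D^\xi_r\big],\qquad0<r<s .
$$
If $\ell(\xi)=0$, letting $r\downarrow0$ shows that $D^\xi_s=0$ on $\{\vartheta>s\}$.

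We apply this to $\xi=\psi_T-\ell(\psi_T)\psi_s/\ell(\psi_s)$. By $\F_s$-translation invariance, $D^{\psi_T}_s=D^\xi_s=0$ on $\{\vartheta>s\}$. Letting $s\downarrow0$ gives $\ell(\psi_T)=0$, a contradiction.

\smallskip\noindent
b) Fix $s\in(0,T)$ and set $\zeta\triangleq\eta^{\psi_T}_s-\eta^0_s\in L^\infty(\F_s)$. For $A\in\F_s$ and $m\in\R$, the terminal values $1_A\psi_T+m\psi_s$ and $1_A\zeta+m\psi_s$ give the same solution at time $s$, hence on $(0,s]$. Thus
$$
\phi(1_A\psi_T+m\psi_s)=\phi(1_A\zeta+m\psi_s).
$$
For large positive $m$ both maxima are attained by $Q^+$, and for large negative $m$ by $Q^-$. Since $A$ is arbitrary, $E_{Q^+}[\psi_T|\F_s]=\zeta=E_{Q^-}[\psi_T|\F_s]$. This is false, because $\tanh$ is strictly increasing.
\end{proof}

\subsection{Risk measures generated by a family of BSVIEs}

In Theorem~\ref{main}, regularity served to treat all pairs $(t,u)$ with one measurable driver. It can be dropped if the driver may depend on the horizon, as for the families of BSVIEs in~\cite{DR}.

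\begin{remark}
Let $\rho$ be any fully-dynamic risk measure and fix $t<u$. Lemma~\ref{equi} holds for this single pair by continuity from below alone. Run the construction on $[t,u]$ with grids starting at $t$, with $C_0=\|\rho_{tu}(0)\|$, and with $u$ as the only horizon. Then $a=t$ and $\nu=0$, the profiles are the constants $-\beta_u(p^i)$, and $h=h^0$. The rest of the argument is unchanged and gives a driver $g_u(t,\cdot,\cdot)$ that represents $\rho_{tu}$ on stable positions. Hence, if $\int_0^Tk^2dr=\infty$, every fully-dynamic risk measure is generated by a family $(g_u)_u$ of Volterra drivers. In this generality we claim neither measurability nor uniform bounds in $t$.
\end{remark}

\end{document}
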